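# Intersection cohomology in graded Lie algebras and an ordering of parabolic subgroups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a connected reductive group over $\mathbf C$ whose Lie algebra is graded by a cocharacter $\iota$. Fix an integer $n\ne0$. Let $V$ be the component of degree $n$ and let $G_0$ be the centralizer of $\iota$. There are finitely many $G_0$-orbits in $V$. Let $\mathfrak I$ be the set of isomorphism classes of irreducible equivariant local systems on these orbits, and let $O_\kappa$ be the orbit carrying $\kappa\in\mathfrak I$. The local intersection cohomology of the orbit closures is recorded by the polynomials
$$f_{\kappa,\kappa'}=\sum_i\,[\mathcal H^iIC(\bar O_\kappa,\kappa)|_{O_{\kappa'}}:\kappa']\;v^{\dim O_\kappa-\dim O_{\kappa'}-i}.$$

Lusztig [L6] proved that the matrix $(f_{\kappa,\kappa'})$ can be computed by a combinatorial algorithm from the graded root system and the known list of cuspidal local systems. We give a simpler proof of this theorem, with a simpler algorithm, for all $G,\iota,n$ and all local systems (Theorem 1.6).

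The algorithm of [L6] is a recursion over Levi subgroups which treats $n$ and $-n$ together. Its proof rests on the theory developed in [L5]. In particular it uses the spanning theorem for induced complexes, the behaviour of the Fourier–Deligne transform on induced and cuspidal objects, and the description of the objects which have full support together with their transform. Ciubotaru [C] implemented that algorithm. Lusztig and Yun [LY] extended the theorem to the principal block of a cyclic grading, and both of their proofs depend on [L5].

We use no result of [L5] or [L6], no Fourier transform and no list of orbits. We order the parabolic subgroups by an elementary rule involving nearest points in cones. We then show that each complex induced from a cuspidal local system has at most one new simple summand, with known multiplicity. The Fourier transform is replaced by the remark that the Gram matrix of these complexes is unchanged when every parabolic subgroup is replaced by its opposite. The algorithm becomes an elimination on this one matrix, and the spanning theorem is a consequence.

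Several ingredients have earlier sources.

- Apart from Lemma 2.3, the statements of Section 2 are essentially Lusztig's [L5], [L6]. We give short proofs, which in several places follow his. Lemma 2.3 is a form of Kempf's optimality [K] for the Jacobson–Morozov cocharacter.
- A triangular family like ours is deduced in [L6, 4.1–4.4] from the main results there. Passage to the opposite parabolic subgroup appears in [L6, 1.6] for another purpose.
- Nearest points in cones come from the Langlands classification. That classification is combined with the Iwahori–Matsumoto involution in [BC] to prove linear independence of characters; see also [EM].
- The recognition of a basis element by its norm is from [L4, Ch. 14]. The lexicographic order and the elimination are in the spirit of [Le] and [LLT].
- The orthogonalization is that of the Lusztig–Shoji algorithm [L2, §24]. Antor [A] uses it for Dynkin quivers, where a triangular monomial basis was already available.

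Section 1 states the algorithm and the theorem. Section 2 contains the geometry and Section 3 the proof. In Section 4 we give an example and recover the recursion of [L6].

*Notation.* As in [L6], the ground field $k$ may be any algebraically closed field of characteristic $0$ or of sufficiently large characteristic $p$. Sheaves are $\bar{\mathbf Q}_l$-sheaves. Lie algebras are denoted by gothic letters, $Z_H(\cdot)$ is a centralizer in $H$, and $H^\circ$ is the identity component of $H$. We put $\mathcal A=\mathbf Z[v+v^{-1}]$ and expand elements of $\mathbf Q(v)$ at $v=0$.

## 1. The algorithm

**1.1.** Dividing $G$ by its connected centre changes neither $V$ nor $\mathfrak I$, so we take $G$ semisimple. Fix a maximal torus $T\supset\iota(k^*)$ with root system $R$. Let $Y$ be the space of rational cocharacters of $T$, with scalar product $\mu\cdot\mu'=\sum_{\alpha\in R}\alpha(\mu)\alpha(\mu')$ and length $|\mu|$. Put $\eta=2\iota/n\in Y$.

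For a subgroup $H$ normalized by $T$, let $R_H$ be its set of roots, $\mathfrak h_i$ the subspace of $\mathfrak h$ of $\eta$-weight $i$, and $H_0$ the centralizer of $\eta$ in $H$. Thus $V=\mathfrak g_2$.

All Levi and parabolic subgroups below contain $T$. The letter $L$ denotes a Levi subgroup of $G$, and $W(L_0)$ is the Weyl group of $L_0$. A parabolic subgroup of $L$ is written $P=MU$, with $M$ its Levi subgroup and $U$ its unipotent radical. Its opposite in $L$ is $P^-$. For $\mu\in Y$, let $L^\mu$ be the centralizer of $\mu$ in $L$, and let $Q^\mu$ be the parabolic subgroup of $L$ with roots $\{\alpha\in R_L;\ \alpha(\mu)\ge0\}$.

**1.2.** Call $\mu\in Y$ *admissible* if $\mu\cdot(\mu+\eta)=0$. In that case $|\mu+\eta|^2=|\eta|^2-|\mu|^2$. For $H=L,P$ or $M$ put
$$Y_H=\{\mu\in Y;\ \alpha(\mu)\ge0\text{ for all }\alpha\in R_H\}.$$
Then $Y_L\subset Y_P\subset Y_M$, where $Y_L$ and $Y_M$ are subspaces and $Y_P$ is a cone spanning $Y_M$.

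Let $\lambda(H)$ be the point of $Y_H$ nearest to $-\eta$. It is the orthogonal projection of $-\eta$ to the span of a face of $Y_H$, so it is rational, computable and admissible. Hence:

(a) *If $\mu\in Y_H$ is admissible, then $|\mu|\le|\lambda(H)|$, with equality only for $\mu=\lambda(H)$.*

**1.3.** For a parabolic subgroup $P=MU$ of $L$ we set
$$\partial P=P^-\cap L^{\lambda(P)}.$$
This is a parabolic subgroup of $L^{\lambda(P)}$ with Levi subgroup $M$, so $\partial$ can be iterated. Call $P$ *terminal* if $\lambda(M)\in Y_L$. In that case $\lambda(P)=\lambda(M)$, and $\partial P=P^-$ is again terminal. We show:

(a) *If $\lambda(P)$ and $\lambda(P^-)$ both lie in $Y_L$, then $P$ is terminal.*

Both points are then equal to $\lambda(L)$. So $-\eta-\lambda(L)$ has product $\le0$ with every element of $Y_P$ and of $Y_{P^-}=-Y_P$. It is therefore orthogonal to $Y_M$, that is, $\lambda(M)=\lambda(L)$.

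From (a) and 1.2(a) we get:

(b) *If $P$ is not terminal and $L^{\lambda(P)}=L$, then $|\lambda(\partial P)|>|\lambda(P)|$.*

By (a), the ambient group shrinks at least at every second step until $\partial^iP$ is terminal. From then on it is a fixed Levi subgroup $L_\infty$. The group $W'=N_{L_\infty}(M)/M$ acts on $Y_M$ as a finite reflection group (see 2.8). Let $\ell$ be its length function and $N$ its number of reflections. We set
$$a(P)=\bigl(|\lambda(P)|^2,\ |\lambda(\partial P)|^2,\ |\lambda(\partial^2P)|^2,\dots\bigr),\qquad r(P)=\sum_{w\in W'}v^{N-2\ell(w)}.$$
The sequences $a(P)$ are eventually constant. We compare them lexicographically.

**1.4.** Let $\mathcal S_L$ be the finite set of pairs $s=(P,\mathcal E)$ such that:

- $P=MU$ is a parabolic subgroup of $L$;
- $\mathcal E$ is an irreducible cuspidal local system, up to isomorphism, on a nilpotent orbit $C\subset\mathfrak m$;
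- $\eta+\lambda(M)$ is conjugate under the Weyl group of $M$ to the cocharacter given by the weighted Dynkin diagram of $C$.

This set and its $W(L_0)$-action are read off from the classification of cuspidal local systems in [L1] (see also 2.1(c)). We put $s^-=(P^-,\mathcal E)$ and $\partial s=(\partial P,\mathcal E)$, and we write $\lambda(s),a(s),r(s)$ for $\lambda(P),a(P),r(P)$.

For parabolic subgroups $P,P'$ of $L$ with the same Levi subgroup, put $\tau(P,P')=n_2-n_0$. Here $n_i$ is the number of roots $\alpha$ with $\alpha(\eta)=i$ which lie in exactly one of $R_P,R_{P'}$. For $s=(P,\mathcal E)$ and $s'=(P',\mathcal E')$ in $\mathcal S_L$ put
$$(s:s')=\frac1{(1-v^2)^{\dim Y_M}\,|W(M_0)|}\sum_{\substack{w\in W(L_0)\\ w(M',\mathcal E')=(M,\mathcal E)}}v^{\tau(P,wP')}.\tag{a}$$
This defines a symmetric bilinear form on the $\mathbf Q(v)$-vector space with basis $\mathcal S_L$. Let $K_L$ be the quotient of that space by the radical. Since $\tau(P^-,P'^-)=\tau(P,P')$, we have:

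(b) *The map $s\mapsto s^-$ induces a linear isometry $\sigma$ of $K_L$.*

**1.5.** The algorithm takes place in $K_G$ and has three steps.

(i) *Sort.* List the elements $s\in\mathcal S_G$ so that $a(s)$ is weakly decreasing.

(ii) *Reduce.* Start with $B=\emptyset$ and take the elements $s$ in turn. Put $x=r(s)^{-1}s$. As long as some $(x:b)$ with $b\in B$ contains a nonzero term $cv^{-m}$ with $m\ge0$, choose $b$ and the term so that $m$ is maximal. Then subtract from $x$ the element $c(v^m+v^{-m})b$ if $m>0$, or $cb$ if $m=0$. If the final $x$ is nonzero, add it to $B$ and put $\lambda_x=\lambda(s)$.

(iii) *Orthogonalize.* For $b\in B$, let $F$ be the span of the $b'\in B$ with $|\lambda_{b'}|>|\lambda_b|$. Define $\hat b$ by the conditions $b-\hat b\in F$ and $(\hat b:F)=0$. Write $b=\sum_{b'\in B}c_{b,b'}\hat b'$.

**Theorem 1.6.** *Step (ii) terminates, step (iii) is well defined, and $B$ is a basis of $K_G$. There is a bijection $b\mapsto\kappa(b)$ from $B$ to $\mathfrak I$ such that*
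$$c_{b,b'}=f_{\kappa(b),\kappa(b')}\qquad(b,b'\in B).$$
*For $\lambda=\lambda_b$, the orbit $O_{\kappa(b)}$ is the dense orbit in $\mathrm{Ad}(G_0)\mathfrak q^\lambda_2$, and its dimension is $\dim\mathfrak g_0-\dim\mathfrak q^\lambda_0+\dim\mathfrak q_2^\lambda$. Two elements $b,b'$ give the same orbit if and only if $\lambda_b,\lambda_{b'}$ are conjugate under $W(G_0)$.*

The proof is completed in 3.3, where the bijection is described.

## 2. Orbits and induced complexes

**2.1.** By the usual specialization argument [BBD, §6] we may assume that $k=\bar{\mathbf F}_p$. We use the decomposition theorem, the relative hard Lefschetz theorem and the formalism of weights from [BBD].

We also use the following facts about *ungraded* Lie algebras. Let $\mathcal E$ be a cuspidal local system on $C\subset\mathfrak m$, where $M$ is a Levi subgroup of $L$.

(a) *The orbit $C$ is distinguished, the dual $\mathcal E^*$ is cuspidal, and $j_!\mathcal E=Rj_*\mathcal E$ for the inclusion $j:C\to\mathfrak m$. If $\mathfrak q\ne\mathfrak m$ is a parabolic subalgebra of $\mathfrak m$ with nilradical $\mathfrak n$, then $H^*_c(C\cap(x+\mathfrak n),\mathcal E)=0$ for all $x\in\mathfrak q$.* ([L1, §2], [L2, 23.1], [L3, §2].)

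(b) *Every simple equivariant perverse sheaf on the nilpotent cone of $\mathfrak l$ is a direct summand of a perverse sheaf $\pi_!\dot{\mathcal E}[d]$, for some $P=MU$ and some cuspidal $(C,\mathcal E)$. Here $\pi:L\times_P(C+\mathfrak u)\to\mathfrak l$ is the action map, $d$ is the dimension of its source, and $\dot{\mathcal E}$ is the local system defined by $\mathcal E$.* ([L1, 6.5].)

(c) *The group $N_L(M)$ preserves $C$ and $\mathcal E$. For $e\in C$, the map $\pi_0(Z_M(e))\to\pi_0(Z_L(e))$ is bijective.* ([L1, 9.2], [Bo, Theorem 5.4].)

Finally, we need two standard facts about a $k^*$-equivariant complex $A$ on a variety $X$. Write $H^*_{k^*}(\mathrm{point})=\bar{\mathbf Q}_l[u]$.

(d) (Localization.) *Restriction to the fixed point set is an isomorphism on the equivariant cohomology of $A$, with or without compact supports, once $u$ is inverted. In particular, if $H^*(X,A)$ or $H^*_c(X,A)$ is zero, so is the corresponding group for the fixed point set.*

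(e) (Contraction [S].) *If $X$ is an affine space contracted linearly to a point $e$, then $H^i(X,A)=\mathcal H^i_eA$.*

**2.2.** Let $O$ be an $L_0$-orbit in $\mathfrak l_2$. By the graded Jacobson–Morozov theorem [V], there is a homomorphism $\phi:SL_2\to L$ whose standard triple $(e,h,f)$ satisfies $e\in O$, $h\in Y$, $f\in\mathfrak l_{-2}$. (We regard $h$ as a cocharacter.) We call $\lambda=h-\eta$ a *label* of $O$. It centralizes the image of $\phi$. Hence $\lambda\cdot h=0$, that is, $\lambda$ is admissible.

The group $Z_L(e)$ is the semidirect product of $Z_L(\phi)$ and a connected unipotent group on which $h$ has positive weights. Taking centralizers of $\eta$, we obtain:

(a) *$Z_{L_0}(e)$ is contained in $Q_0^\lambda$. It is the semidirect product of $Z_{L^\lambda_0}(e)=Z_{L^\lambda}(\phi)$ and a connected unipotent group.*

We show:

(b) *The action map $L_0\times_{Q_0^\lambda}\mathfrak q_2^\lambda\to\mathfrak l_2$ has image $\bar O$ and is an isomorphism over $O$. In particular, $O$ is open if $\lambda\in Y_L$.*

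The space $\mathfrak q_i^\lambda$ is the part of $\mathfrak l_i$ of $h$-weight $\ge i$, so $[\mathfrak q_0^\lambda,e]=\mathfrak q_2^\lambda$ by the representation theory of $SL_2$. Thus the orbit of $(1,e)$ is open, and by (a) it maps isomorphically onto $O$. Its complement has dimension $<\dim O$, so the image of the complement misses $O$. As the map is proper, (b) follows.

**Lemma 2.3.** *Let $\mu$ be admissible, and let $\lambda$ be a label of an orbit meeting $\mathfrak q_2^\mu$. Then $|\lambda|\ge|\mu|$, with equality only if $\lambda\in W(L_0)\mu$.*

Let $e,h$ be as in 2.2. By the Bruhat decomposition $L_0=Q_0^\mu\, W(L_0)\,Q_0^\lambda$, we may replace $\mu$ by a $W(L_0)$-conjugate so that $\mathrm{Ad}(g)e\in\mathfrak q^\mu$ for some $g\in Q_0^\lambda$. Let $g'\in L_0^\lambda$ be the Levi component of $g$. Then $e'=\mathrm{Ad}(g')e$ is the component of $\mathrm{Ad}(g)e$ of $\lambda$-weight $0$, so $e'\in\mathfrak q^\mu$.

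Let $\mathfrak g(i)$ be the subspace of $\mathfrak g$ of $h$-weight $i$, and let $m_i$ be the sum of the weights of $\mu$ on it. Since $g'$ centralizes $h$, the map $\mathrm{ad}(e')^i:\mathfrak g(-i)\to\mathfrak g(i)$ is bijective for $i>0$. It does not lower $\mu$-weights, so $m_i\ge m_{-i}$. Therefore $\mu\cdot h=\sum_{i>0}i(m_i-m_{-i})\ge0$.

As $\mu$ is admissible, $\mu\cdot(\lambda-\mu)=\mu\cdot h\ge0$. Hence $|\lambda|^2\ge|\mu|^2+|\lambda-\mu|^2$, which gives the lemma.

Together with 2.2(b), the lemma implies:

(a) *The labels of $O$ form one $W(L_0)$-orbit, which determines $O$. The orbits in $\bar O-O$ have strictly longer labels.*

**2.4.** Let $\mathfrak I_L$ be the analogue of $\mathfrak I$ for $\mathfrak l_2$, and let $\mathcal K_L$ be the $\mathbf Q(v)$-vector space with basis $\mathfrak I_L$. For an equivariant complex $A$ on $\mathfrak l_2$ put
$$[A]=\sum_{\kappa,i}\,[\mathcal H^iA|_{O_\kappa}:\kappa]\;v^{-i-\dim O_\kappa}\,\kappa\in\mathcal K_L.$$
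The class of the simple perverse sheaf attached to $\kappa$ is $b_\kappa=\sum_{\kappa'}f_{\kappa,\kappa'}\kappa'$. By the support conditions, $b_\kappa-\kappa$ is a combination of local systems on $\bar O_\kappa-O_\kappa$ with coefficients in $v\mathbf Z[v]$. So the $b_\kappa$ form a basis $\mathbf B_L$ of $\mathcal K_L$. Let $\Lambda_L$ be its $\mathcal A$-span.

A label of $\kappa$ or of $b_\kappa$ means a label of $O_\kappa$. We say that $b\in\mathbf B_L$ *occurs* in $x\in\mathcal K_L$ if its coefficient in $x$ is nonzero.

Let $P=MU$ be a parabolic subgroup of $L$. By pull-back, descent and shift, a simple equivariant perverse sheaf on $\mathfrak m_2$ gives a simple perverse sheaf on $L_0\times_{P_0}\mathfrak p_2$. Direct image under the projective map $L_0\times_{P_0}\mathfrak p_2\to\mathfrak l_2$ then defines a linear map $\mathrm{ind}_P^L:\mathcal K_M\to\mathcal K_L$. Induction is transitive, by base change. By the decomposition theorem and the relative hard Lefschetz theorem, it takes each element of $\mathbf B_M$ to an element of $\Lambda_L$ with coefficients in $\mathbf N[v,v^{-1}]$. We show:

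(a) *Let $\mu$ be admissible and $b'\in\mathbf B_{L^\mu}$. Then $\mathrm{ind}_{Q^\mu}^L(b')=y+z$, where $y$ is $0$ or an element of $\mathbf B_L$ with label $\mu$, and all elements occurring in $z$ have labels longer than $\mu$. Every element of $\mathbf B_L$ with label $\mu$ arises as $y$ for some $b'$ with label $\mu$.*

The induced complex is supported on $\mathrm{Ad}(L_0)\mathfrak q_2^\mu$. By 2.3, every orbit in this set has label longer than $\mu$, except the orbit $O$ with label $\mu$, if there is one. In that case take $e$ as in 2.2. It lies in the open orbit of $\mathfrak l_2^\mu$, which also has label $\mu$. By 2.2(a), the equivariant local systems on this open orbit correspond to those on $O$. By 2.2(b), the induced complex restricts on $O$ to zero if $b'$ does not have full support. Otherwise it restricts to the corresponding local system, placed in degree $-\dim O$. Now (a) follows.

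**2.5.** For $(e,h,f)$ as in 2.2, consider the slices $\Sigma=e+\ker(\mathrm{ad}\,f)\subset\mathfrak l$ and $\Sigma_2=\Sigma\cap\mathfrak l_2$. The first is contracted to $e$ by $t\mapsto t^2\mathrm{Ad}(h(t^{-1}))$. The second is contracted to $e$ by a negative multiple of $\lambda$, since $\lambda$ has weights $\le-2$ on $\Sigma_2-e$. Both are transversal to the orbit at $e$, so the action maps $L\times\Sigma\to\mathfrak l$ and $L_0\times\Sigma_2\to\mathfrak l_2$ are smooth.

Choose a finite field over which the finitely many groups, orbits and local systems under consideration are defined, and give the local systems weight $0$.

(a) *If $A$ is an equivariant complex on $\mathfrak l_2$ which is pure of weight $0$, then $\mathcal H^iA$ is pointwise pure of weight $i$.*

Indeed, $A|_{\Sigma_2}$ is pure by smoothness. So $H^i(\Sigma_2,A)$ has weights $\ge i$ and $\mathcal H_e^iA$ has weights $\le i$. The two spaces are equal by 2.1(e).

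Let $k^*$ act on $\mathfrak l$ by
$$t*x=t^{-2n}\mathrm{Ad}(\iota(t^2))x.$$
The fixed point set is $\mathfrak l_2$, and $\Sigma$ is stable. This action and the contraction of $\Sigma$ both come from the action of $L\times k^*$ in which $t\in k^*$ multiplies by $t^2$. The stabilizer of a nilpotent element $e$ in $L\times k^*$ is $Z_L(e)\rtimes k^*$. Hence every $L$-equivariant local system on a nilpotent orbit is $L\times k^*$-equivariant.

**2.6.** Let $\mathcal E$ be cuspidal on $C\subset\mathfrak m$, and put $C_2=C\cap\mathfrak m_2$. Since $C$ is distinguished, $Z_M(\phi)^\circ$ is the connected centre $T_M$ of $M$ whenever $\phi$ is attached to an element of $C$. A label of an orbit in $C_2$ therefore lies in $Y_M$. It equals $\lambda(M)$, because $h$ is orthogonal to $Y_M$.

Thus the last condition in the definition of $\mathcal S_L$ says exactly that $C_2\ne\emptyset$. Assume that it holds. By 2.2, $C_2$ is the open $M_0$-orbit in $\mathfrak m_2$, with stabilizer $Z_M(\phi)$. So restriction from $C$ to $C_2$ is an equivalence on equivariant local systems. We show:

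(a) *For $\mathfrak q,\mathfrak n$ as in 2.1(a) and stable under $T$, we have $H_c^*(C_2\cap(x+\mathfrak n_2),\mathcal E)=0$ for all $x\in\mathfrak q_2$.*

(b) *$IC(\mathfrak m_2,\mathcal E|_{C_2})$ is zero outside $C_2$.*

Assertion (a) follows from 2.1(a) and 2.1(d), applied to the action $*$.

For (b), take the slices $\Sigma,\Sigma_2$ in $\mathfrak m$ at a point $e\in\mathfrak m_2-C_2$. By smooth base change and 2.1(e), the stalk of $Rj_*\mathcal E$ at $e$ is $H^*(\Sigma\cap C,\mathcal E)$. This is zero by 2.1(a), so $H^*(\Sigma_2\cap C,\mathcal E)=0$ by 2.1(d). In the same way, this last group is the stalk at $e$ of the direct image of $\mathcal E|_{C_2}$ in $\mathfrak m_2$. That direct image is therefore the extension by zero, and (b) follows.

Now let $s=(P,\mathcal E)\in\mathcal S_L$. The variety $X_s=L_0\times_{P_0}(C_2+\mathfrak u_2)$ carries a local system $\dot{\mathcal E}$. Let $A_s$ be its direct image with compact supports under $X_s\to\mathfrak l_2$. By (b), $A_s$ is semisimple and pure of weight $0$, and
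$$I_s:=v^{\dim X_s}[A_s]=\mathrm{ind}_P^L(b_{\mathcal E|_{C_2}}).$$

**Lemma 2.7.** *An element $b\in\mathbf B_L$ with label $\lambda$ occurs in some $I_s$ with $|\lambda(s)|\ge|\lambda|$.*

By 1.2(a), it is enough to find such an $s=(P,\mathcal E)$ with $P\subset Q^\lambda$. By 2.4(a) and the transitivity and positivity of induction, we may assume that $L=L^\lambda$. Then the orbit of $b$ is open, and the stabilizer of its point $e$ is $Z=Z_L(\phi)$. Let $\rho$ be the irreducible representation of $\pi_0(Z)=\pi_0(Z_L(e))$ which defines $b$.

The pair $(e,\rho)$ also defines a simple perverse sheaf on the nilpotent cone of $\mathfrak l$. This is a summand of some $\pi_!\dot{\mathcal E}[d]$ as in 2.1(b). The splitting is equivariant for $L\times k^*$, since that group is connected.

Take stalks at $e$, which is fixed by $Z$ and by the action $*$, and put $X=\pi^{-1}(e)\subset L/P$. We see that the $k^*$-equivariant cohomology with compact supports of $(X,\dot{\mathcal E})$ has $\rho\otimes\bar{\mathbf Q}_l[u]$ as a direct summand. By 2.1(d), $\rho$ appears in $H_c^*(X^{k^*},\dot{\mathcal E})$.

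The fixed point set of $k^*$ in $L/P$ is a finite disjoint union of closed orbits $L_0/P'_0$, where $P'=wP$ is a Weyl group conjugate of $P$. The part of $X^{k^*}$ in such an orbit, if nonempty, is the fibre of $X_s\to\mathfrak l_2$ over $e$, where $s=(wP,w\mathcal E)$. Thus $\rho$ appears in the stalk of some $A_s$ at $e$. Since $A_s$ is semisimple and the orbit of $e$ is open, $b$ occurs in $I_s$.

**Lemma 2.8.** *If $s=(P,\mathcal E)$ with $P$ terminal, then $I_s=r(s)b_\kappa=r(s)\kappa$ for some $\kappa$ with label $\lambda(s)$.*

Take $e\in C_2$ and $\phi:SL_2\to M$ with $h=\eta+\lambda(M)$. The $L_0$-orbit $O$ of $e$ has label $\lambda(M)=\lambda(s)\in Y_L$. So it is open, with stabilizer $Z=Z_L(\phi)$.

Since $[\mathfrak u_0,e]=\mathfrak u_2$, the $U_0$-orbit of $e$ is open in $e+\mathfrak u_2$. It is also closed, as $U_0$ is unipotent. Hence $P_0$ is transitive on $C_2+\mathfrak u_2$, and $X_s\to\mathfrak l_2$ is the projection $L_0/(Z\cap P)\to L_0/Z=O$.

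The group $P$ is defined by a cocharacter of $T_M\subset Z$. The centralizer of this cocharacter in $Z$ is $Z_M(\phi)$, whose identity component is $T_M$. So $T_M$ is a maximal torus of $Z^\circ$, the group $D=Z^\circ\cap P$ is a Borel subgroup of $Z^\circ$, and $Z\cap P=Z_M(\phi)D$.

By 2.1(c) we have $Z=Z^\circ Z_M(\phi)$ and $\pi_0(Z\cap P)=\pi_0(Z)$. Thus the fibre of $X_s\to O$ is $Z^\circ/D$, and $\dot{\mathcal E}$ is the pull-back of an irreducible local system $\kappa$ on $O$. Every element of $N_L(M)/M$ preserves $C$, so it has a representative in $Z$, and hence one in $Z^\circ$. Therefore $N_L(M)/M$ is the Weyl group of $Z^\circ$.

Finally, $Z_M(\phi)$ normalizes $D$ and centralizes $T_M$, so it preserves each Bruhat cell of $Z^\circ/D$. Hence $\pi_0(Z)$ acts trivially on $H^*(Z^\circ/D)$, and $I_s=r(s)\kappa$. Since $A_s$ is semisimple and vanishes outside $O$, we have $b_\kappa=\kappa$.

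**2.9.** For a mixed complex $A$ on a variety $X$ put
$$\chi(X,A)=\sum_{i,j}(-1)^i\dim H^i_c(X,A)_j\,(-v)^{-j},$$
where the subscript denotes the part of weight $j$. Write $\chi(X)=\chi(X,\bar{\mathbf Q}_l)$, so that $\chi(k)=v^{-2}$. The function $\chi$ is additive over locally closed partitions. It is multiplicative for an equivariant fibration over a homogeneous space with connected stabilizers, since the direct images are then geometrically constant.

Define a bilinear form on $\mathcal K_L$ by $\langle\kappa,\kappa'\rangle=0$ if $O_\kappa\ne O_{\kappa'}$, and
$$\langle\kappa,\kappa'\rangle=v^{2\dim O-2\dim L_0}\,\chi(O,\kappa\otimes\kappa')/\chi(L_0)\qquad\text{if }O_\kappa=O_{\kappa'}=O.$$
Since $H^i_c$ has weights $\le i$, we have $\langle\kappa,\kappa'\rangle\in\delta_{\kappa^*,\kappa'}+v\mathbf Z[[v]]$.

Let $x\mapsto x^*$ be the linear map with $b_\kappa^*=b_{\kappa^*}$, and put $(x:y)=\langle x,y^*\rangle$. Then $(b:b')\in\delta_{b,b'}+v\mathbf Z[[v]]$ for $b,b'\in\mathbf B_L$. Write a nonzero $x\in\mathcal K_L$ as $\sum_b(c_bv^{-m}+\cdots)b$, where the $c_b\in\mathbf Q$ are not all zero and the dots stand for higher powers of $v$. Then
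$$(x:b)=c_bv^{-m}+\cdots,\qquad(x:x)=\Bigl(\sum_bc_b^2\Bigr)v^{-2m}+\cdots.\tag{a}$$
An element of $\mathcal A$ with no negative powers of $v$ is an integer. So we obtain:

(b) *If $x\ne0$, then $(x:x)\ne0$. If $x\in\Lambda_L$ and $(x:x)\in1+v\mathbf Z[[v]]$, then $x\in\pm\mathbf B_L$.*

**Lemma 2.10.** *For $s,s'\in\mathcal S_L$ we have $(I_s:I_{s'})=(s:s')$.*

Let $s=(P,\mathcal E)$, $s'=(P',\mathcal E')$ and $s''=(P',\mathcal E'^*)$. Since $I_{s'}\in\Lambda_L$, Verdier duality gives $I_{s'}^*=I_{s''}$. By 2.5(a) and additivity over orbits,
$$(I_s:I_{s'})=v^{\dim X_s+\dim X_{s'}-2\dim L_0}\,\chi(\mathfrak l_2,A_s\otimes A_{s''})/\chi(L_0).$$
We compute $\chi(\mathfrak l_2,A_s\otimes A_{s''})$ on $X_s\times_{\mathfrak l_2}X_{s'}$, partitioned according to the $L_0$-orbits in $L_0/P_0\times L_0/P'_0$. These orbits correspond to the double cosets $W(M_0)wW(M'_0)$ in $W(L_0)$.

Fix an orbit and replace $s'$ by $ws'$. The orbit becomes $L_0/(P_0\cap P'_0)$, and its stabilizer is connected. Write $x\in\mathfrak p_2\cap\mathfrak p_2'$ as $x_1+x_2+x_3+x_4$ according to
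$$\mathfrak p\cap\mathfrak p'=(\mathfrak m\cap\mathfrak m')\oplus(\mathfrak m\cap\mathfrak u')\oplus(\mathfrak u\cap\mathfrak m')\oplus(\mathfrak u\cap\mathfrak u').$$
The fibre over the base point is given by $x_1+x_2\in C$ and $x_1+x_3\in C'$, and the coefficient system has stalk $\mathcal E_{x_1+x_2}\otimes\mathcal E'^*_{x_1+x_3}$. Apply 2.6(a) to the variable $x_2$, or to $x_3$. The cohomology of the fibre vanishes unless $\mathfrak m\cap\mathfrak u'=\mathfrak u\cap\mathfrak m'=0$, that is, unless $M=M'$.

Assume that $M=M'$, so that $C_2=C'_2$. Put $z=\dim Y_M$ and $t_i=\dim(\mathfrak u_i\cap\mathfrak u'_i)$. The fibre is $C_2\times k^{t_2}$. Now $C_2$ is the quotient of the connected group $M_0/T_M$ by a finite subgroup, which acts trivially on the cohomology of that group. So $\chi(C_2,\mathcal E\otimes\mathcal E'^*)$ is $\chi(M_0)/\chi(T_M)$ if $\mathcal E\cong\mathcal E'$, and is $0$ otherwise. In the first case the orbit contributes
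$$\frac{\chi(L_0)}{v^{-2t_0}\chi(M_0)}\cdot\frac{v^{-2t_2}\chi(M_0)}{v^{-2z}(1-v^2)^z}$$
to $\chi(\mathfrak l_2,A_s\otimes A_{s''})$.

Since $\dim C_2=\dim M_0-z$, we have $\dim X_s=\dim L_0-z+\dim\mathfrak u_2-\dim\mathfrak u_0$, and likewise for $s'$. The contribution to $(I_s:I_{s'})$ is therefore $(1-v^2)^{-z}$ times $v$ to the power
$$(\dim\mathfrak u_2+\dim\mathfrak u'_2-2t_2)-(\dim\mathfrak u_0+\dim\mathfrak u'_0-2t_0)=\tau(P,P').$$
Each contributing double coset has $|W(M_0)|$ elements, so the total is 1.4(a).

## 3. Proof of the theorem

**3.1.** By 2.10 and 2.9(b), the map $s\mapsto I_s$ identifies $K_L$ isometrically with a subspace of $\mathcal K_L$. On this subspace we have the isometry $\sigma$ of 1.4(b). Put $J_s=r(s)^{-1}I_s$. We show:

(a) *$J_s$ and $\sigma(J_s)$ belong to $\Lambda_L$.*

Let $s=(P,\mathcal E)$, and fix a Borel subgroup of $L$ contained in $P$. Each of the successive Levi subgroups in 1.3 corresponds to a set of simple roots. So $L_\infty P$ and $L_\infty P^-$ are parabolic subgroups of $L$ with Levi subgroup $L_\infty$. Both $P\cap L_\infty$ and $P^-\cap L_\infty$ are terminal. By 2.8 and transitivity, $J_s$ and $\sigma(J_s)$ are induced from elements of $\mathbf B_{L_\infty}$, and (a) follows.

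(b) *Let $t\in\mathcal S_L$. Assume that every $b$ occurring in $I_t$ is an $\mathcal A$-linear combination of elements $J_s$. Then for every such $b$, $\sigma(b)$ is an element of $\mathbf B_L$ occurring in $I_{t^-}$.*

By (a), $\sigma(b)\in\Lambda_L$. Since $\sigma$ is an isometry, $\sigma(b)\in\pm\mathbf B_L$ by 2.9(b). Write $I_t=\sum_bm_bb$, so that $I_{t^-}=\sum_bm_b\sigma(b)$. The $\sigma(b)$ are linearly independent, and both $I_t$ and $I_{t^-}$ have coefficients in $\mathbf N[v,v^{-1}]$. Hence all the signs are $+$.

**Proposition 3.2.** *Let $s\in\mathcal S_L$. Let $\Lambda_{>s}$ be the $\mathcal A$-span of the elements of $\mathbf B_L$ which occur in some $I_t$ with $t\in\mathcal S_L$ and $a(t)>a(s)$. Then $J_s$ is congruent modulo $\Lambda_{>s}$ either to $0$ or to an element of $\mathbf B_L$ with label $\lambda(s)$.*

We use induction on $\dim L$ and, for fixed $L$, descending induction on $a(s)$. The terminal case is 2.8. Otherwise put
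$$\lambda=\lambda(s),\qquad L'=L^\lambda,\qquad Q=Q^\lambda,\qquad s'=\partial s\in\mathcal S_{L'}.$$
Either $L'\ne L$, or $a(s')>a(s)$ by 1.3(b). In both cases the proposition holds for all $t\in\mathcal S_{L'}$ with $a(t)\ge a(s')$. By descending induction on $a(t)$, every element occurring in such an $I_t$ is then an $\mathcal A$-linear combination of elements $J_{t'}$. So 3.1(b) applies to all these $t$.

Write $J_{s'}=y'+z'$, where $z'\in\Lambda_{>s'}$ and $y'$ is either $0$ or an element of $\mathbf B_{L'}$ occurring in $I_{s'}$. Since $r(s)=r(s')$, transitivity gives
$$J_s=\mathrm{ind}_Q^L\,\sigma(J_{s'})=\mathrm{ind}_Q^L\,\sigma(y')+\mathrm{ind}_Q^L\,\sigma(z').$$

Consider the first term. If $y'\ne0$, then $\sigma(y')\in\mathbf B_{L'}$, so this term has the form $y+z$ of 2.4(a) with $\mu=\lambda$. By 2.7, each element occurring in $z$ occurs in some $I_t$ with $|\lambda(t)|>|\lambda|$. Hence $z\in\Lambda_{>s}$.

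It remains to show that the second term lies in $\Lambda_{>s}$. Let $b'$ occur in $I_t$, where $t=(P',\mathcal E')\in\mathcal S_{L'}$ and $a(t)>a(s')$. Let $P_1$ be the inverse image of $P'^-$ under $Q\to L'$, and put $t_1=(P_1,\mathcal E')\in\mathcal S_L$. By 3.1(b) and positivity, every element occurring in $\mathrm{ind}_Q^L\,\sigma(b')$ occurs in $\mathrm{ind}_Q^L(I_{t^-})=I_{t_1}$.

Now $\lambda\in Y_{P_1}$. By 1.2(a), either $|\lambda(t_1)|>|\lambda|$, or $\lambda(t_1)=\lambda$ and then $\partial t_1=t$. In both cases $a(t_1)>a(s)$. The proposition is proved.

**3.3.** We prove Theorem 1.6. We claim that after each round of 1.5(ii), $B$ is the set of elements of $\mathbf B_G$ which occur in the $I_t$ treated so far.

Assume this before the round for $s$. By 3.2, the round starts with $x=y+z$, where $z$ lies in the $\mathcal A$-span of $B$ and $y$ is $0$ or an element of $\mathbf B_G-B$ with label $\lambda(s)$. For $b\in B$ we have $(y:b)\in v\mathbf Z[[v]]$. Expand $z$ in the elements $b$ and $(v^m+v^{-m})b$, $m>0$. By 2.9(a), a subtraction is called for exactly when $z\ne0$, and each subtraction removes one term of this expansion. So the round ends with $x=y$, and the claim follows.

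By 2.7, at the end $B=\mathbf B_G$. In particular $K_G=\mathcal K_G$. Define $\kappa(b)$ by $b=b_{\kappa(b)}$. Thus, if $b$ was added in the round for $s$, then $\kappa(b)$ corresponds to the one simple summand of $A_s$ which, up to shift, is a summand of no earlier $A_t$. Since $\lambda_b$ is a label of $b$, the assertions about orbits follow from 2.2(b) and 2.3(a).

Finally, let $b=b_\kappa$ and let $F$ be as in 1.5(iii). By 2.3(a), $F$ is also the span of the local systems with labels longer than $\lambda_b$, and $b-\kappa\in F$. Since $F^*=F$ and local systems on distinct orbits are orthogonal for $\langle\,,\rangle$, we have $(\kappa:F)=0$. By 2.9(b), these two properties characterize $\kappa$. Hence $\hat b=\kappa(b)$ and $c_{b,b'}=f_{\kappa(b),\kappa(b')}$. The theorem is proved.

## 4. Complements

**4.1. Example.** Let $G=Sp_4$ and $\eta=(1,1)$ in the usual coordinates, so that $V$ is the space of binary quadratic forms. Up to $W(G_0)$ there are four pairs $s_0,\dots,s_3$ with $M=T$, where $s_i$ has $\dim\mathfrak p_2=i$. Formula 1.4(a) reads
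$$(s_i:s_j)=(1-v^2)^{-2}\bigl(v^{|i-j|}+v^{1-|i+j-3|}\bigr).$$
Steps (i) and (ii) give the following table, in which $a(s)$ is measured in units of $|\eta|^2/2$.

| $s$ | $a(s)$ | $r(s)$ | new element | dimension of orbit |
|---|---|---|---|---|
| $s_0$ | $(2,2,2,\dots)$ | $v+v^{-1}$ | $b_0=J_{s_0}$ | $0$ |
| $s_1$ | $(1,2,2,\dots)$ | $1$ | $b_1=J_{s_1}-b_0$ | $2$ |
| $s_3$ | $(0,2,2,\dots)$ | $v+v^{-1}$ | $b_3=J_{s_3}$ | $3$ |
| $s_2$ | $(0,1,2,\dots)$ | $1$ | $b_2=J_{s_2}-b_3$ | $3$ |

Step (iii) gives
$$b_0=\hat b_0,\qquad b_1=\hat b_1+v^2\hat b_0,\qquad b_3=\hat b_3+v\hat b_1+v^3\hat b_0,\qquad b_2=\hat b_2+v\hat b_0.$$
The pairs with $M\cong GL_1\times SL_2$ are orthogonal to these. They give one more element $b=\hat b$, on the orbit of dimension $2$.

**4.2.** Expanding $s\in K_G$ in the basis $(\hat b)$ gives the stalks of $A_s$. So the algorithm also yields the dimensions of the weight spaces of standard modules considered in [L6, 4.6].

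**4.3.** The recursion of [L6, §1] can be justified from the same results. Mark with a tilde the objects attached to $-n$, that is, to $-\eta$. The set $\mathcal S_G$, the form 1.4(a) and the notion of a terminal subgroup are the same for $\eta$ and $-\eta$. So $I_s\mapsto\tilde I_s$ defines an isometry $\Phi:\mathcal K_G\to\tilde{\mathcal K}_G$. We show:

(a) *$\Phi$ maps $\mathbf B_G$ onto $\tilde{\mathbf B}_G$.*

(b) *An element $b\in\mathbf B_G$ and its image $\Phi(b)$ both have label $0$ if and only if $b=J_s$ with $s$ terminal.*

(c) *Let $\kappa$ have label $\lambda$. Put $L=G^\lambda$, and let $\kappa'$ be the restriction of $\kappa$ to the open orbit of $\mathfrak l_2$. Then $\kappa=\mathrm{ind}_{Q^\lambda}^G(\kappa')$.*

The proof of (a) is that of 3.1, with $\Phi$ in place of $\sigma$.

In (b), the "if" part follows from 2.8. Conversely, let $b$ occur in $I_s$, where $s=(P,\mathcal E)$. Then $\Phi(b)$ occurs in $\tilde I_s$. Lemma 2.3 for $\eta$ and $-\eta$ gives $\lambda(P)=\lambda(P^-)=0$, so 1.3(a) and 2.8 apply.

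For (c), put $x=\mathrm{ind}_{Q^\lambda}^G(\kappa')$ and let $F$ be as in 3.3. The proof of 2.4(a) gives $x-\kappa\in F$, so it suffices to show that $(x:F)=0$. By 2.3, 2.7 and 3.2, $F$ is spanned by the $I_t$ with $|\lambda(t)|>|\lambda|$. Fix such a $t=(P',\mathcal E')$. Separating the roots in $R_L$ from the others in 1.4(a), we get
$$(\mathrm{ind}_{Q^\lambda}^G(y):I_t)=(y:z)\qquad\text{for all }y\in\mathcal K_L,$$
where $z$ is a combination of elements $I_{(wP'\cap L,\,w\mathcal E')}$ with $w\in W(G_0)$ and $wM'\subset L$. Since $Y_{wP'\cap L}\supset wY_{P'}$, it follows from 1.2(a) and 2.3 that all labels in $z$ are longer than $\lambda$. Hence $(\kappa':z)=0$, which proves (c).

These facts account for each step of the recursion in [L6], where the following numbers refer to that paper. Step 1.11(i) produces the $\kappa$ with nonzero label, by (c). Step 1.13 produces the corresponding $b_\kappa$, by their Kazhdan–Lusztig characterization. The remaining elements of $\mathbf B_G$ are those selected in 1.14 and 1.15, by (a) and (b). Their orthogonal projections are the remaining $\kappa$, as in our 3.3.

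The form of [L6, 1.8] is a scalar multiple of $\langle\,,\rangle$ once its $(-v)^\tau$ is read as $v^\tau$; compare the signs in [C, Introduction] and [LY, 0.2]. With this reading, that recursion goes through and yields $(f_{\kappa,\kappa'})$.

## References

[A] J. Antor, *Canonical bases via pairing monomials*, arXiv:2308.16254.

[BC] D. Barbasch and D. Ciubotaru, *Hermitian forms for affine Hecke algebras*, arXiv:1312.3316.

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[Bo] C. Bonnafé, *Actions of relative Weyl groups I*, J. Group Theory 7 (2004); numbering as in arXiv:math/0304500.

[C] D. Ciubotaru, *Multiplicity matrices for the affine graded Hecke algebra*, J. Algebra 320 (2008); arXiv:0801.1526.

[EM] S. Evens and I. Mirković, *Fourier transform and the Iwahori–Matsumoto involution*, Duke Math. J. 86 (1997).

[K] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

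[LLT] A. Lascoux, B. Leclerc and J.-Y. Thibon, *Hecke algebras at roots of unity and crystal bases of quantum affine algebras*, Comm. Math. Phys. 181 (1996).

[Le] B. Leclerc, *Dual canonical bases, quantum shuffles and $q$-characters*, Math. Z. 246 (2004).

[L1] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).

[L2] G. Lusztig, *Character sheaves V*, Adv. Math. 61 (1986).

[L3] G. Lusztig, *Cuspidal local systems and graded Hecke algebras I*, Publ. Math. IHÉS 67 (1988).

[L4] G. Lusztig, *Introduction to quantum groups*, Progr. Math. 110, Birkhäuser, 1993.

[L5] G. Lusztig, *Study of perverse sheaves arising from graded Lie algebras*, Adv. Math. 112 (1995).

[L6] G. Lusztig, *Graded Lie algebras and intersection cohomology*, arXiv:math/0604535.

[LY] G. Lusztig and Z. Yun, *$\mathbf Z/m$-graded Lie algebras and perverse sheaves, IV*, Represent. Theory 24 (2020).

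[S] T. A. Springer, *A purity result for fixed point varieties in flag manifolds*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

[V] E. B. Vinberg, *Classification of homogeneous nilpotent elements of a semisimple graded Lie algebra*, Selecta Math. Soviet. 6 (1987).
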